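\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\pv}[1]{\mathsf{#1}}
\newcommand{\Gnil}{\mathsf{G}_{nil}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Tameness beyond the pseudovariety of all nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pseudovariety of all finite nilpotent groups is known to be tame. We extend this theorem to a family that also includes the finite supersolvable groups and the finite nilpotent-by-abelian groups, and we show that it fails one step further up. The finite groups of Fitting length at most $k$ form a tame pseudovariety if and only if $k\le 1$, and the same holds for the finite groups whose $k$th derived subgroup is nilpotent. We also prove that the nilpotent groups are not tame for any finite signature.
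\end{abstract}

\maketitle

\section{Introduction}

Pseudovarieties are the classes of finite semigroups closed under division and finite direct products. They classify rational languages, and the basic question about a pseudovariety is whether membership in it is decidable. Joins, semidirect products and Mal'cev products can destroy decidability. In order to compute such operations, Almeida and Steinberg \cite{AS} defined the stronger property of \emph{tameness}, modelled on a theorem of Ash \cite{Ash}. See \cite{survey} for a recent account.

For a pseudovariety of groups, tameness is closely related to computing closures of finitely generated subgroups of free groups. These closures are computable for the pseudovariety $\Gnil$ of nilpotent groups \cite{MSW}, as are the closures of rational subsets \cite{ASS}. For supersolvable groups, the closures are finitely generated \cite{CW} and denseness is decidable \cite{MSTsu}; see also \cite{Wu}. Denseness is decidable for metabelian groups as well \cite{MSTk}. In the other direction, Auinger and Steinberg \cite{AuS03} constructed a decidable pseudovariety of groups with undecidable extension problem, and Umirbaev \cite{Umi} proved that subgroup membership is undecidable in free solvable groups of derived length three.

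Almeida \cite{Alm} proved that the pseudovariety $\pv G_p$ of all finite $p$-groups is tame. By combining solutions prime by prime, Alibabaei \cite{Ali} deduced that $\Gnil$ is tame for a certain infinite signature. She also showed that it is not completely tame for that signature.

We generalize her tameness theorem to a family of pseudovarieties that includes the supersolvable groups and the nilpotent-by-abelian groups. We then determine how far it goes in terms of Fitting length and of derived length. The metanilpotent groups and the nilpotent-by-metabelian groups are not tame for any signature, because already denseness is undecidable for them. Denseness is also undecidable for the solvable groups of derived length at most $k$, for every $k\ge3$. As a by-product, $\pv{Sl}*\Gnil*\Gnil$ is an undecidable semidirect product of three tame pseudovarieties.

The main theorems are stated at the end of Section 2. Section 3 proves tameness, treating first the word problem and then reducibility. Section 4 contains the undecidability results. In Section 5 we show that $\Gnil$ is not tame for any finite signature, and not completely tame for any signature with algebraic exponents. We do not decide whether $\Gnil$ is completely tame for some other signature, nor whether the pseudovariety of all solvable groups is tame.

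\section{Preliminaries}

Let $A$ be a finite alphabet and $\pv S$ the pseudovariety of all finite semigroups. We write $\overline\Omega_A\pv V$ for the free pro-$\pv V$ semigroup, and call the elements of $(\overline\Omega_A\pv S)^1$ \emph{pseudowords}. A bar denotes topological closure. An \emph{implicit signature} $\sigma$ is a set of pseudowords, regarded as operations. Our signatures contain the signature $\kappa$, which consists of multiplication and $x\mapsto x^{\omega-1}$.

Consider a finite system of equations between $\sigma$-terms, with a rational constraint $L_x\subseteq A^*$ for each variable $x$. A \emph{solution modulo $\pv V$} is a choice of pseudowords $\delta(x)\in\overline{L_x}$ for which the equations hold in $\pv V$. We say that $\pv V$ is \emph{$\sigma$-reducible} for a class of systems if each solvable system in the class has a solution consisting of $\sigma$-terms, and \emph{completely $\sigma$-reducible} if this holds for all systems. A \emph{graph system} has as variables the vertices and edges of a finite directed graph, with an equation $xy=z$ for each edge $x\xrightarrow{y}z$.

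As in \cite{AS,survey}, a recursively enumerable pseudovariety $\pv V$ is \emph{$\sigma$-tame} if:
\begin{itemize}
\item $\sigma$ is a recursively enumerable set of computable operations;
\item equality of $\sigma$-terms modulo $\pv V$ is decidable (the \emph{word problem});
\item $\pv V$ is $\sigma$-reducible for graph systems.
\end{itemize}
It is \emph{tame} if it is $\sigma$-tame for some $\sigma$. In that case solvability of graph systems is decidable: solvable systems are detected by trying $\sigma$-terms, and unsolvable ones by trying members of $\pv V$.

For pseudovarieties of groups, $\pv U*\pv V$ consists of the groups with a normal subgroup in $\pv U$ and quotient in $\pv V$. Thus the powers $\Gnil^k$ and $\Ab^k$ consist of the groups of Fitting length, respectively derived length, at most $k$. We write $\Ab_n$ for the abelian groups of exponent dividing $n$, so that $\Ab_0=\Ab$. We use $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.

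Let $F$ be the free group on $A$. An \emph{automaton} $\cA$ is a finite connected folded $A$-labelled graph with a base vertex, whose edges may be traversed in either direction. The labels of its closed paths at the base vertex form a subgroup $H(\cA)$ of $F$. An automaton has finitely many quotient automata, and if $\cA$ embeds in $\cB$ then $H(\cA)$ is a free factor of $H(\cB)$; see \cite{MSW}.

We need three results from the literature. A \emph{parametric word} is an expression built from letters by products, inverses, and powers with exponents $t_1,t_2,\dots$. It is an \emph{identity} if every substitution of integers for the $t_i$ makes it trivial in the free group.

\begin{theorem}[Lyndon \cite{Lyn}]\label{lyndon}
It is decidable whether a parametric word is an identity.
\end{theorem}

The groups with unique $m$th roots for all $m$ prime to $p$ form a variety, in which exponents from $\Z_{(p)}=\mathbb Q\cap\Z_p$ make sense. Its free objects are obtained from free groups by iterated adjunction of roots \cite{Bau}. The embedding theorem of \cite{JZ} for iterated extensions of centralizers therefore gives the following.

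\begin{theorem}[Jaikin-Zapirain \cite{JZ}]\label{jaikin}
The natural map from the free object of this variety on a finite set to the free pro-$p$ group on the same set is injective.
\end{theorem}

Consequently, it is decidable whether a term with exponents in $\Z_{(p)}$ is trivial in a free pro-$p$ group. The trivial terms are derivable from the axioms of the variety, and the others are detected in finite $p$-groups.

\begin{theorem}[Duchet, Flament, Slater; see {\cite[Chapter 5]{Ber}}]\label{hypertree}
Consider a family of nonempty subsets of a finite set $Y$. Suppose that every pairwise intersecting subfamily has a common point, and that the intersection graph has no chordless cycle of length at least four. Then there is a tree with vertex set $Y$ in which each member of the family induces a subtree.
\end{theorem}

We can now state our results.

\begin{theorem}\label{main}
Let $(n_p)$ be a computable sequence of integers indexed by the primes, such that either
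\begin{enumerate}
\item[(I)] all the $n_p$ are equal to the same integer $n\ge0$, or
\item[(II)] each $n_p$ is a positive multiple of $p-1$.
\end{enumerate}
Then $\pv H=\bigvee_p\pv G_p*\Ab_{n_p}$ is tame. Moreover, the pro-$\pv H$ closure of a finitely generated subgroup of a free group has a computable finite basis.
\end{theorem}

In case (I) we have $\pv H=\Gnil*\Ab_n$. So $n=1$ gives the nilpotent groups and $n=0$ the nilpotent-by-abelian groups. The sequence $n_p=p-1$ gives the supersolvable groups \cite{AuS06}.

\begin{theorem}\label{negative}
Let $\pv V$ be $\Gnil^\ell$ with $\ell\ge1$, or $\Ab^\ell$ with $\ell\ge2$. Let $\pv H$ be a pseudovariety with
\[
\Ab_{31}*\pv V\subseteq\pv H\subseteq\Gnil*\pv V .
\]
No algorithm decides, given $A$ and a finitely generated subgroup of $F$, whether the subgroup is dense in the pro-$\pv H$ topology. The pseudovariety $\pv H$ is not tame for any signature.
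\end{theorem}

\begin{corollary}
Each of the pseudovarieties $\Gnil^k$ and $\Gnil*\Ab^k$ is tame if and only if $k\le1$.
\end{corollary}

A pseudoword has an exponent sum in $\Zh=\prod_p\Z_p$ for each letter. Let $\mathcal O_\sigma$ be the subring of $\Zh$ generated by the exponent sums of the operations in $\sigma$.

\begin{theorem}\label{signature}
\begin{enumerate}
\item If $\Gnil$ is $\sigma$-reducible for graph systems, then $\sigma$ is infinite.
\item If $\Gnil$ is completely $\sigma$-reducible, then the image of $\mathcal O_\sigma$ in $\Z_5$ contains a transcendental number.
\end{enumerate}
\end{theorem}

\section{The pseudovariety $\pv H$ is tame}

Fix $(n_p)$ and $\pv H$ as in Theorem \ref{main}. Put $\nu=n$ in case (I) and $\nu=0$ in case (II). Write
\[
\pv H_p=\pv G_p*\Ab_{n_p},\qquad \Phi=\overline\Omega_A\pv H,\qquad \Phi_p=\overline\Omega_A\pv H_p .
\]
Let $\psi$ be the projection from pseudowords to $\Phi$, and $\psi_p$ the projection $\Phi\to\Phi_p$. The free group $F$ embeds in every $\Phi_p$, and $\pv G_p*\pv H_p=\pv H_p$. Put
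\[
R_p=\Z_p\times\prod_{q\ne p}\Z_q/n_p\Z_q .
\]
This is a quotient of $\Zh$, and powers in $\Phi_p$ depend only on the image of the exponent in $R_p$. We denote by $\alpha$ the abelianization maps $\Phi\to\Zh^A$ and $\Phi_p\to R_p^A$.

The groups having a normal $p'$-subgroup with quotient in $\pv H_p$ form a pseudovariety that contains every $\pv H_q$. Hence a finite group $G$ lies in $\pv H$ if and only if $G/O_{p'}(G)\in\pv H_p$ for every $p$ dividing $|G|$, and $G$ is a subdirect product of these quotients. In particular $\pv H$ is decidable.

\begin{lemma}\label{glue}
\begin{enumerate}
\item Let $g_p\in\Phi_p$ for each prime $p$. Suppose that some $\lambda\in\Zh^A$ equals $\alpha(g_p)$ in $R_p^A$ for all $p$. Then there is a unique $g\in\Phi$ with $\psi_p(g)=g_p$ for all $p$.
\item If $K$ is a closed subgroup of $\Phi$ and $\psi_p(g)\in\psi_p(K)$ for all $p$, then $g\in K$.
\end{enumerate}
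\end{lemma}

\begin{proof}
The group $\Phi$ embeds in $\prod_p\Phi_p$. Its closed commutator subgroup $\Phi'$ projects onto each pro-$p$ group $\Phi_p'$, so $\Phi'=\prod_p\Phi_p'$. For (1), take any element with abelianization $\lambda$ and correct it by an element of $\Phi'$.

For (2), each $p$-adic component of $\alpha(g)$ lies in $\alpha(K)$. So $\alpha(g)\in\alpha(K)$, and we may assume $g\in\Phi'$. Then $\psi_p(g)$ is a pro-$p$ element, so it equals $\psi_p(h)$ for a pro-$p$ element $h\in K$. Now $\alpha(h)$ lies in $\Z_p^A$ and vanishes in $R_p^A$. Hence $h\in\Phi'$, and $h$ is the $p$-component of $g$. Thus all components of $g$ lie in $K$.
\end{proof}

\subsection{The word problem}

We first describe the elements of $\Phi$ that our operations will represent. In case (II) they involve some specially chosen exponents.

A \emph{specification} consists of a finite set $\Pi$ of primes, a number $\rho_q\in\Z_{(q)}$ for each $q\in\Pi$, and a residue class modulo an integer that has no prime divisor in $\Pi$. An element of $\Zh$ \emph{meets} it if it lies in that class and has $q$-adic component $\rho_q$ for each $q\in\Pi$. Enumerate all specifications, and let $\Pi_i$ be the set of primes of the $i$th one.

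\begin{lemma}\label{exponents}
In case (II) there are uniformly computable $\tau_1,\tau_2,\ldots\in\Zh$ such that:
\begin{enumerate}
\item $\tau_i$ meets the $i$th specification;
\item for $p\notin\Pi_i$, the element $\tau_i$ equals in $R_p$ an integer $\tau_{i,p}$, computable from $i$ and $p$;
\item if a parametric word $w(t_1,\dots,t_k)$ is not an identity, then $w(\tau_{1,p},\dots,\tau_{k,p})\ne1$ for infinitely many $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
A parametric word $w$ that is not an identity remains nontrivial somewhere when each $t_i$ is restricted to a residue class. Indeed, if the prime $r$ divides none of the moduli, then the classes are dense in $\Z_r$, and $w$ is a continuous map from $\Z_r^k$ to a free pro-$r$ group.

List the parametric words that are not identities as a computable sequence $(w_p)$ indexed by the primes, each occurring infinitely often. Start by imposing the specifications, and treat the primes in increasing order.

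When we reach a prime $p\notin\Pi_i$, the conditions imposed on $\tau_i$ fix finitely many components other than the $p$-adic one, and a residue class. By the Chinese remainder theorem, the integers $z$ for which the further condition ``$\tau_i=z$ in $R_p$'' is consistent form a computable residue class. Choose $\tau_{i,p}$ in this class and impose that condition. If $w_p$ involves only $t_1,\dots,t_k$ and $p\notin\Pi_1\cup\dots\cup\Pi_k$, make the first $k$ choices jointly so that $w_p(\tau_{1,p},\dots,\tau_{k,p})\neq 1$. In the end every component of every $\tau_i$ has been fixed.
\end{proof}

An \emph{expression} is a group word in case (I), and a parametric word with each $t_i$ replaced by $\tau_i$ in case (II). We call $g\in\Phi$ \emph{standard} if there are a finite set $\Pi$ of primes and expressions $g_0$ and $g_p$ $(p\in\Pi)$ such that
\[
\psi_p(g)=g_p\quad(p\in\Pi),\qquad \psi_p(g)=g_0\quad(p\notin\Pi).
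\]
Standard elements are always given by such data. Working prime by prime, we see that they are effectively closed under products, inverses, and substitution into one another. Their images in any $A$-generated group $G\in\pv H$ can be computed, by computing in each $G/O_{p'}(G)$.

\begin{proposition}\label{wp}
It is decidable whether a standard element is trivial.
\end{proposition}

\begin{proof}
In case (I) we only have to test finitely many words in $F$. In case (II), enlarge $\Pi$ so that it contains $\Pi_i$ whenever $\tau_i$ occurs in $g_0$. By Lemma \ref{exponents}, $g_0$ is trivial in $\Phi_p$ for all $p\notin\Pi$ if and only if its parametric word is an identity. Theorem \ref{lyndon} decides this.

It remains to test an expression in a single group $\Phi_p$. The subgroup $F_1=F'F^{n_p}$ has finite index in $F$. Its closure $P$ in $\Phi_p$ is its pro-$p$ completion, and $\Phi_p/P=F/F_1$. We claim that every expression can be effectively rewritten as $uf$, where $f\in F$ and $u$ is a term in a basis of $F_1$ with exponents in $\Z_{(p)}$.

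This form is preserved by products and inverses, since conjugation by $f$ acts on terms by a substitution. To raise $uf$ to the power $\tau_i$, choose an integer $j\equiv\tau_i\pmod{n_p}$. The $p$-adic component $\rho$ of $(\tau_i-j)/n_p$ is a computable element of $\Z_{(p)}$. The element $(uf)^{n_p}$ is a term as above, and
\[
(uf)^{\tau_i}=\bigl((uf)^{n_p}\bigr)^{\rho}(uf)^j .
\]
This proves the claim. Finally, $uf=1$ if and only if $f\in F_1$ and the term $uf$ is trivial in $P$. This is decidable by Theorem \ref{jaikin}.
\end{proof}

\subsection{Reducibility}

Let $\cA$ be an automaton and $H=H(\cA)$. Denote by $\cA_p$ the image of $\cA$ in the Schreier graph of the closed subgroup $\overline H\le\Phi_p$. It is a quotient of $\cA$, and $H(\cA_p)\subseteq\overline H$. The next lemma extends the method of overgroups of \cite{MSW}. Related criteria for denseness appear in \cite{MSTsu,Wu}.

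\begin{lemma}\label{closure}
The automaton $\cA_p$ is computable from $\cA$ and $p$. Given finitely many automata, one can compute a finite set $\Pi$ of primes and a quotient $\cA_0$ of each given automaton $\cA$ such that:
\begin{enumerate}
\item for $p\notin\Pi$, the group $H(\cA_0)$ lies in the closure of $H(\cA)$ in $\Phi_p$;
\item for every positive divisor $m$ of $\nu$ there is a prime $p$ such that $m\mid n_p$ and $\cA_p=\cA_0$ for all the given automata.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cB$ be a quotient of $\cA$ and $K=H(\cB)$. Given a character $\chi$ of $F$ with values in a field, a \emph{$\chi$-derivation} is a map $\partial$ from $K$ to that field with $\partial(gh)=\partial(g)+\chi(g)\partial(h)$. Its values on a basis of $K$ are arbitrary, and its vanishing on $H$ is a finite linear system in these values. Taking minors, we compute an ideal $I_\cB$ of the Laurent polynomial ring $\Z[A^{\pm1}]$ whose zeros are the characters $\chi$ that admit a nonzero $\chi$-derivation vanishing on $H$.

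Call $\cB$ \emph{$p$-good} if $I_\cB$ has no zero $\chi$ over $\overline\F_p$ with $\chi^{n_p}=1$. This property is decidable by elimination.

\emph{If $\cB$ is $p$-good, then $K\subseteq\overline H$.} Suppose that $\varphi(H)\ne\varphi(K)$ for an epimorphism $\varphi:F\to G\in\pv H_p$. Let $P=O_p(G)$, so that $G/P$ is an abelian $p'$-group of exponent dividing $n_p$. If $\varphi(H)P\ne\varphi(K)P$, some character $\chi$ of $G/P$ is trivial on $H$ but not on $K$, and $\chi-1$ is a forbidden derivation.

Otherwise, take a maximal subgroup $B$ of $\varphi(K)$ containing $\varphi(H)$. It does not contain $P\cap\varphi(K)$. The quotient of $\varphi(K)$ by the core of $B$ is thus a primitive solvable group $V\rtimes Q$, where $V$ is the image of $P\cap\varphi(K)$ and $Q$ is the image of $B$. The projection $K\to V$ is a surjective derivation vanishing on $H$. Since $Q$ is a section of $G/P$, the module $V\otimes\overline\F_p$ is a sum of characters that extend to $G/P$. Projecting onto one of them again gives a forbidden derivation.

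\emph{The quotient $\cA_p$ is $p$-good.} It embeds in the Schreier graph of an open subgroup $U$ of $\Phi_p$, so $K=H(\cA_p)$ is a free factor of $U\cap F$. Let $\chi^{n_p}=1$, and let $\partial$ be a $\chi$-derivation vanishing on $H$. Extend it to $U\cap F$. Choose a normal subgroup $N$ of $F$ contained in $U\cap\ker\chi$ with $F/N\in\pv H_p$. On $N$ the map $\partial$ is a homomorphism, so it vanishes on $N'N^p$. As $F/N'N^p\in\pv H_p$, we have $K\subseteq HN'N^p$. Hence $\partial$ vanishes on $K$.

It follows that $\cA_p$ is the unique $p$-good quotient with the fewest vertices, so it is computable.

Call $\cB$ \emph{$0$-good} if $I_\cB$ has no complex zero with $\chi^\nu=1$. By the Nullstellensatz, $I_\cB+(a^\nu-1:a\in A)$ then contains a computable positive integer, and $\cB$ is $p$-good for every $p$ not dividing it. Let $\Pi$ consist of the prime divisors of these integers.

For every $\cB$ that is not $0$-good, choose an algebraic zero with $\chi^\nu=1$. Take a number field containing the coordinates of all these zeros and the $m$th roots of unity. For all but finitely many of the primes $p$ that split completely in this field, we have $m\mid p-1$, and the chosen zeros reduce to zeros over $\F_p$. In both cases (I) and (II) it follows that $m\mid n_p$ and that the reductions satisfy $\chi^{n_p}=1$. For such $p$ outside $\Pi$, the $p$-good quotients are exactly the $0$-good ones. So we may take for $\cA_0$ the $0$-good quotient with the fewest vertices.
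\end{proof}

Let $\Gamma$ be the profinite Cayley graph of $\Phi_p$. Its subgraphs are understood to be closed, and a subgraph is \emph{connected} if its images in the finite Cayley graphs $\Gamma/N$ are connected. The following property of $\Gamma$ is known \cite{AuS04}; we recall the argument.

\begin{lemma}\label{tree}
A nonempty intersection of two connected subgraphs of $\Gamma$ is connected.
\end{lemma}

\begin{proof}
Let $x,y$ be vertices of $C\cap C'$, and let $N$ be normal in $F$ with $F/N\in\pv H_p$. Since $F/N'N^p\in\pv H_p$, we may choose paths from $x$ to $y$ in the images of $C$ and of $C'$ in $\Gamma/N'N^p$. Their labels agree modulo $N'N^p$, so they project to the same $1$-chain modulo $p$ in $\Gamma/N$. This chain has boundary $y-x$. Hence $x$ and $y$ lie in the same component of the intersection of the images of $C$ and $C'$ in $\Gamma/N$. The inverse limit of these components is a connected subgraph of $C\cap C'$ containing $x$ and $y$.
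\end{proof}

A \emph{coset system} is a finite directed graph $\Delta$ with a distinguished vertex $o$, together with a coset $H_ew_e$ of a finitely generated subgroup of $F$ for each edge $e$. A \emph{solution} in $\Phi$ or in $\Phi_p$ is a family $(g_v)$ indexed by the vertices such that
\[
g_o=1,\qquad g_u^{-1}g_v\in\overline{H_e}\,w_e\quad\text{for each edge }e:u\to v .
\]
By Lemma \ref{glue}(2), a family in $\Phi$ is a solution if and only if all its projections are solutions. We represent $H_ew_e$ by an automaton $\cA_e$ with a terminal vertex.

Choose a quotient $\cB_e$ of each $\cA_e$. A \emph{diagram} for $(\cB_e)$ consists of:
\begin{itemize}
\item a tree $T$ with at most $|V(\Delta)|+2^{|E(\Delta)|}$ vertices, and a vertex $x_v$ of $T$ for each vertex $v$ of $\Delta$;
\item for each edge $e:u\to v$, a subtree $T_e$ containing $x_u$ and $x_v$, and a map $s_e$ from its vertices to those of $\cB_e$, sending $x_u$ to the base vertex and $x_v$ to the terminal vertex.
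\end{itemize}
There are finitely many diagrams. An element of $F$ is \emph{admissible} for an edge $xy$ of $T$ if it labels a path from $s_e(x)$ to $s_e(y)$ in $\cB_e$ whenever $xy$ lies in $T_e$. Using the product automaton, we find that the admissible elements form either the empty set or a computable coset $\langle k_1,\dots,k_s\rangle w$. Discard the diagrams in which an empty set occurs.

In each remaining diagram, label every edge by $k_1^{t_1}\cdots k_s^{t_s}w$, with separate parameters for different edges. Let $g_v$ be the label of the path from $x_o$ to $x_v$ in $T$. We call the resulting family $Z(t)=(g_v)$ a \emph{cell}. Its abelianization $\ell_Z(t)$ is an affine function of $t$ with integer coefficients.

The next lemma is a form of weak reducibility, in the spirit of \cite{Ash,Ste}.

\begin{lemma}\label{cells}
\begin{enumerate}
\item If $H(\cB_e)\subseteq\overline{H_e}$ in $\Phi_p$ for all $e$, then $Z(t)$ is a solution in $\Phi_p$ for every cell $Z$ and all values of $t$ in $\Zh$.
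\item If $\cB_e=(\cA_e)_p$ for all $e$, then the abelianization of every solution in $\Phi_p$ equals $\ell_Z(t)$ in $R_p$ for some cell $Z$ and some $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For integer $t$, the element $g_u^{-1}g_v$ is read along $T_e$. It therefore labels a path from the base vertex to the terminal vertex of $\cB_e$. Part (1) follows by continuity.

For (2), let $(g_v)$ be a solution. For $e:u\to v$, let $C_e\subseteq\Gamma$ be the closure of the union of the paths from $g_u$ whose labels can be read in $\cA_e$ from its base vertex. This graph is connected and contains $g_u$ and $g_v$. The rule $s_e(x)=\overline{H_e}\,g_u^{-1}x$ defines a continuous graph morphism $C_e\to\cB_e$.

If three connected subgraphs $C,C',C''$ meet pairwise, then $C\cap(C'\cup C'')$ is connected by Lemma \ref{tree}, so the three have a common vertex. By induction, so does any finite pairwise intersecting family. If connected subgraphs $C_1,\dots,C_r$ with $r\ge4$ formed a chordless cycle, then $C_1\cap(C_2\cup\dots\cup C_r)$ would be the disjoint union of $C_1\cap C_2$ and $C_1\cap C_r$, contradicting Lemma \ref{tree}.

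Let $Y$ consist of the $g_v$ and of one vertex from each nonempty intersection of some of the $C_e$. Theorem \ref{hypertree} gives a tree $T$ on $Y$ in which each $Y\cap C_e$ induces a subtree $T_e$. Together with $x_v=g_v$ and the maps $s_e$, this is a diagram.

Let $xy$ be an edge of $T$. The intersection $C$ of the $C_e$ that contain $x$ and $y$ is connected. For all sufficiently small open normal subgroups $N$, the relevant morphisms $s_e$ factor through the image of $C$ in $\Gamma/N$. A path from $x$ to $y$ in that image has an admissible label, equal to $x^{-1}y$ modulo $N$. So $x^{-1}y$ is a limit of admissible elements. Abelianizing gives (2).
\end{proof}

\begin{proposition}\label{solve}
One can decide whether a coset system has a solution in $\Phi$ and, if it has, compute a solution consisting of standard elements.
\end{proposition}

\begin{proof}
Apply Lemma \ref{closure} to the $\cA_e$. Choose a cell $Z_0$ for $((\cA_e)_0)$ and, for each $p\in\Pi$, a cell $Z_p$ for $((\cA_e)_p)$. There are finitely many choices. For each choice, consider the following conditions on tuples $t_0$ and $t_p$ with entries in $\Zh$:
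\begin{equation}\label{linear}
\ell_{Z_p}(t_p)=\ell_{Z_0}(t_0)\quad
\begin{cases}
\text{in }R_p&\text{if }\nu=0,\\
\text{modulo }\nu&\text{if }\nu>0,
\end{cases}
\qquad(p\in\Pi).
\end{equation}

Suppose that the coset system has a solution, with abelianization $\lambda$. By Lemmas \ref{closure}(2) and \ref{cells}(2), modulo each positive divisor of $\nu$ the tuple $\lambda$ is a value of some $\ell_{Z_0}$. By compactness, $\lambda\equiv\ell_{Z_0}(t_0)$ modulo $\nu\Zh$ for some $Z_0$ and $t_0$. Lemma \ref{cells}(2) for the primes in $\Pi$ now shows that \eqref{linear} is solvable for some choice of cells.

Conversely, assume \eqref{linear}. Put $g_p=Z_p(t_p)$ for $p\in\Pi$ and $g_p=Z_0(t_0)$ otherwise. Each $g_p$ is a solution in $\Phi_p$, by Lemmas \ref{closure}(1) and \ref{cells}(1). These solutions combine, by Lemma \ref{glue}, into a solution in $\Phi$. For $\nu=0$ we use $\lambda=\ell_{Z_0}(t_0)$. For $\nu>0$ we use the tuple $\lambda$ whose $p$-adic component is that of $\alpha(g_p)$ for each $p$.

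It remains to solve \eqref{linear}. In case (I) it is a system of linear equations or congruences with integer coefficients. It is solvable over $\Zh$ if and only if it is solvable over $\Z$, and an integer solution gives standard elements.

In case (II), let $M$ be the largest divisor of $\prod_{p\in\Pi}n_p$ with no prime factor in $\Pi$. Then \eqref{linear} splits into a linear system over $\Z/M\Z$ and a linear system over $\Z_q$ for each $q\in\Pi$, all with integer coefficients. By the Smith normal form, the system over $\Z_q$ is solvable if and only if it is solvable over $\Z_{(q)}$, and this is decidable. Solutions of these systems give a specification for each unknown. The corresponding exponents $\tau_i$ solve \eqref{linear} and give standard elements.
\end{proof}

Every rational language is effectively a finite union of languages $u_0K_1^*u_1\cdots K_j^*u_j$, where the $u_i$ are words and the $K_i$ are rational. The subgroup $\langle K_i\rangle$ of $F$ is effectively finitely generated, and $\psi(\overline{K_i^*})=\overline{\langle K_i\rangle}$.

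Given a graph system, choose one such piece of each constraint. Add a vertex $o$, with an edge from $o$ to every vertex carrying the constraint of that vertex. Subdivide each edge according to the factors $u_i$ and $K_i^*$. This produces a coset system. Closure commutes with finite unions and products, so the graph system is solvable modulo $\pv H$ if and only if one of these finitely many coset systems is solvable. In particular, \emph{solvability of graph systems modulo $\pv H$ is decidable}.

We must still lift solutions to computable pseudowords.

\begin{lemma}\label{lift}
Given a rational submonoid $L$ of $A^*$ and a standard element $y\in\psi(\overline L)$, one can construct a computable pseudoword in $\overline L\cap\psi^{-1}(y)$.
\end{lemma}

\begin{proof}
Let $(\varphi_k)$ be a computable cofinal chain of homomorphisms from $A^*$ onto finite monoids, extended to pseudowords. Choose compatible idempotents $e_k$ in the minimal ideals of the monoids $\varphi_k(L)$. Their limit $e$ lies in $\overline L$, the monoid $e\overline Le$ is a group, and $\psi(e)=1$. Thus $Y=e\overline Le\cap\psi^{-1}(y)$ is closed and nonempty. It suffices to compute the sets $\varphi_k(Y)$, for we can then choose compatible elements of them one after another.

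The set $N_k=\varphi_k(\overline L\cap\psi^{-1}(1))$ is computable. Indeed, $m\in N_k$ if and only if the graph system $xz=x$ with $L_x=\{1\}$ and $L_z=L\cap\varphi_k^{-1}(m)$ is solvable. By compactness there is a homomorphism $\theta:A^*\to G\in\pv H$ with $\varphi_k(L\cap\theta^{-1}(1))=N_k$, and we find one by search. We claim that
\[
\varphi_k(Y)=\{e_k\varphi_k(w)e_k: w\in L,\ \theta(w)=\theta(y)\},
\]
where the right side is computable.

The inclusion $\subseteq$ follows by approximating an element of $Y$ by words of $L$. Conversely, take $w$ as on the right and any $t\in Y$. The element $ewe\,t^{-1}$ of the group $e\overline Le$ has trivial image under $\theta$. So it has the same image under $\varphi_k$ as some $s\in\overline L$ with $\psi(s)=1$. Then $est\in Y$ and $\varphi_k(est)=\varphi_k(ewe)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Enumerate the solvable graph systems over all finite alphabets. For each of them, Proposition \ref{solve} gives a standard solution of an associated coset system. Lift its factors by Lemma \ref{lift} and multiply them. We obtain a solution of the graph system consisting of computable pseudowords with known standard images.

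Let $\sigma$ consist of $\kappa$ and all nonempty pseudowords obtained in this way. It is a recursively enumerable set of computable operations, and $\pv H$ is $\sigma$-reducible for graph systems by construction. Every $\sigma$-term has a computable standard image, so Proposition \ref{wp} solves the word problem. Hence $\pv H$ is $\sigma$-tame.

For the last assertion, let $H=H(\cA)$, and suppose that a reduced word $g$ lies in the closure of $H$ in $\Phi_p$. Let $C\subseteq\Gamma$ be the closure of the union of the paths from $1$ that can be read in $\cA$. It contains $1$ and $g$, so by Lemma \ref{tree} it contains the whole path labelled $g$ between them. Hence $g\in H(\cA_p)$. By Lemmas \ref{glue}(2) and \ref{closure}, the pro-$\pv H$ closure of $H$ is therefore
\[
\bigcap_pH(\cA_p)=H(\cA_0)\cap\bigcap_{p\in\Pi}H(\cA_p).\qedhere
\]
\end{proof}

\section{Pseudovarieties that are not tame}

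Let $\pv V$ and $\pv H$ be as in Theorem \ref{negative}, and put $\F=\F_{31}$. We use this field because it contains roots of unity of orders $2$, $3$ and $5$. Modules are right modules.

\subsection{Reduction to modules}

Let $X$ be a finite alphabet and $\cR$ a finite subset of the group algebra over $\F$ of the free group on $X$. A \emph{$\pv V$-model} of $\cR$ consists of a map from $X$ to a group $Q\in\pv V$, a finite $\F Q$-module $W$, and a nonzero vector $v\in W$ with $v\cR=0$.

\begin{proposition}\label{gadget}
From $\cR$ one can compute an alphabet $A$ and a rational submonoid $L$ of $A^*$ such that $\langle L\rangle$ is dense in the pro-$\pv H$ topology of $F$ if and only if $\cR$ has no $\pv V$-model.
\end{proposition}

\begin{proof}
Choose a $\{2,7\}$-group $D$ of Fitting length, respectively derived length, exactly $\ell$. Let $D^*$ be the last nontrivial term of its lower Fitting series, respectively derived series. By Maschke's theorem there is an irreducible $\F D$-module $M$ on which $D^*$ acts nontrivially. Then $[M,D^*]=M$. Fix $0\ne m\in M$.

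Let $\cP$ be a finite prefix-closed set of reduced words containing $1$ and the supports of the members of $\cR$. Let $U$ be the quotient of the vector space $\F\cP$ by the span of $\cR$, and write $[w]$ for the class of $w$. Put $J=(U\otimes M)\rtimes D$. Since $[M,D^*]=M$, the $\pv V$-residual of $J$, that is, its least normal subgroup with quotient in $\pv V$, is $U\otimes M$.

Let $A$ be the disjoint union of $X$ and $J$. Form a directed graph with vertex set $U\otimes M$ and the following edges:
\begin{itemize}
\item $u\xrightarrow{g}ug$ for each $g\in J$, where $J$ acts affinely;
\item $0\xrightarrow{x}0$ for each $x\in X$;
\item $[w]\otimes m\xrightarrow{x}[wx]\otimes m$ whenever $x\in X$ and $w,wx\in\cP$.
\end{itemize}
This graph is strongly connected. Let $L$ be the language of its directed closed paths at $0$.

Suppose that $(Q,W,v)$ is a $\pv V$-model. The linear map $U\to W$ given by $[w]\mapsto vw$ induces a homomorphism from $J$ to
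\[
(W\otimes M)\rtimes(Q\times D)\in\Ab_{31}*\pv V .
\]
Together with $X\to Q$, this gives an affine action of $F$ on $W\otimes M$, and the map $U\otimes M\to W\otimes M$ respects edges. Thus $L$ fixes $0$. Some letter moves $0$ to $v\otimes m\neq0$, so $\langle L\rangle$ is not dense.

Conversely, if $\langle L\rangle$ is not dense, it fixes a point in a nontrivial primitive action of $F$ whose permutation group $G$ lies in $\pv H$. Since $G$ is solvable, it is an affine group $W\rtimes Q$, where $W$ is its Fitting subgroup and $Q$ is the stabilizer of the fixed point $0$. As $G\in\Gnil*\pv V$, we have $Q\in\pv V$. By strong connectivity there is a map $\phi:U\otimes M\to W$ that respects edges and has $\phi(0)=0$. It is nonzero, since otherwise every letter would fix $0$.

The letters of $J$ generate a subgroup of $G\times J$. Its $\pv V$-residual projects into $W$ and onto $U\otimes M$. So each translation of $U\otimes M$ is induced by a word that acts on $W$ as a translation. It follows that $\phi$ is additive, and hence that $W$ is an $\F$-space.

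The letters of $X$ and of $D$ fix $0$, so they act linearly on $W$. Put $v=\phi([1]\otimes m)$. Then $\phi([w]\otimes m)=vw$ for all $w\in\cP$, and so $v\cR=0$. If $v=0$, then $\phi$ vanishes on $U\otimes m$ and on its images under $D$, which span $U\otimes M$. Hence $v\ne0$, and we have a $\pv V$-model.
\end{proof}

\subsection{Fitting length}

We use Minsky machines \cite{Min} with counters $1$ and $2$. The instruction at a non-halting state $s$ has one of two forms:
\begin{itemize}
\item add one to counter $i$ and go to $s'$;
\item if counter $i$ is zero go to $s'$, and otherwise subtract one from it and go to $s''$.
\end{itemize}
It is undecidable whether a machine halts when started at its initial state $s_0$ with empty counters. We add a counter $0$ that records the time.

Take operator symbols $A_i,B_i,Z_i$ for $i=0,1,2$, a symbol $P_s$ for each state $s$, and a symbol $E$. Impose the relations
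\begin{gather}
A_iB_i=B_iA_i=1,\qquad A_iA_j=A_jA_i,\qquad A_jZ_i=Z_iA_j\quad(i\ne j),\label{m1}\\
EZ_i=E,\qquad EP_{s_0}=E,\qquad P_sA_iZ_i=0 .\label{m2}
\end{gather}
According to the form of the instruction at $s$, impose also
\begin{equation}\label{m3}
\begin{gathered}
P_sA_0A_i(1-P_{s'})=0,\qquad\text{or}\\
P_sZ_iA_0(1-P_{s'})=P_s(1-Z_i)A_0B_i(1-P_{s''})=0 .
\end{gathered}
\end{equation}

\begin{lemma}\label{machine}
If the machine does not halt, then $E=0$ in every finite module satisfying \eqref{m1}--\eqref{m3}.
\end{lemma}

\begin{proof}
Let $u$ be in the image of $E$. If the configuration at time $c_0$ is $(s,c_1,c_2)$, put $u_c=uA_0^{c_0}A_1^{c_1}A_2^{c_2}$. We show by induction that $u_cP_s=u_c$. This holds at time $0$ by \eqref{m2}.

Assume it up to the present time. By \eqref{m1} and \eqref{m2}, we have $uA_i^{j+1}Z_i=0$ for every value $j$ taken so far by counter $i$. If $c_i>0$, then $c_i-1$ is such a value, so $u_cZ_i=0$. If $c_i=0$, then $u_cZ_i=u_c$. Now \eqref{m3} gives the induction step.

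Consequently $uA_0^jZ_0=0$ for all $j\ge1$. Since $A_0$ has finite order, $u=uZ_0=0$.
\end{proof}

A model imposes relations on one vector only. We spread them over a whole module by representing each operator twice, once in a $3$-group and once in a $5$-group. Moving operators between two commuting algebras in this way is a familiar device in the theory of nonlocal games; see \cite{CM}.

\begin{proposition}\label{nilmodel}
From a Minsky machine one can compute an alphabet $X=X_3\sqcup X_5$ and a finite set $\cR$ of linear combinations of positive words such that:
\begin{enumerate}
\item if the machine halts, then $\cR$ has a $\Gnil$-model in which $x^q=1$ for all $x\in X_q$;
\item if $\cR$ has a $\Gnil$-model in which the letters of $X_q$ are $q$-elements, then the machine halts.
\end{enumerate}
\end{proposition}

\begin{proof}
For $q\in\{3,5\}$, fix $\zeta_q\in\F$ of order $q$. For each operator symbol $T$, put six new letters into $X_q$ and define
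\[
T^{(q)}=\sum_{i=1}^2\frac{x_i-1}{\zeta_q-1}\,y_iz_i .
\]
Let $g_q$ and $h_q$ each be a product of two further letters of $X_q$. The set $\cR$ expresses the conditions
\begin{gather}
vT^{(3)}=vT^{(5)}\quad\text{for each symbol }T,\label{n1}\\
v\,r^{(3)}=0\quad\text{for each relation $r=0$ in \eqref{m1}--\eqref{m3}},\label{n2}\\
v(1+g_3g_5)=vE^{(3)}(1-h_3h_5).\label{n3}
\end{gather}
Here $r^{(3)}$ is obtained from $r$ by replacing each $T$ with $T^{(3)}$.

We first prove (2). The letters of $X_3$ commute with those of $X_5$, so \eqref{n1} gives
\[
vT_1^{(3)}\cdots T_j^{(3)}=vT_j^{(5)}\cdots T_1^{(5)} .
\]
The span of these vectors is invariant under all $T^{(3)}$. By \eqref{n2} and commutation, it is annihilated by all $r^{(3)}$. If the machine does not halt, Lemma \ref{machine} gives $vE^{(3)}=0$. Then $vg_3g_5=-v$ by \eqref{n3}. This is impossible, since $g_3g_5$ has odd order and $v\neq0$.

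For (1), choose $n$ exceeding the halting time by at least two, and put $N=2n^3$. Let $U$ have basis $e_0,\dots,e_{N-1}$, and write the indices as
\[
j=\epsilon+2(c_0+nc_1+n^2c_2),\qquad \epsilon\in\{0,1\},\quad 0\le c_i<n .
\]
Let $A_i$ add one to $c_i$ modulo $n$, and let $B_i$ be its inverse. The other symbols act as coordinate projections:
\begin{itemize}
\item $Z_i$ onto the indices with $c_i=0$;
\item $P_s$ onto the indices for which $(s,c_1,c_2)$ is the configuration at time $c_0$;
\item $E$ onto the index $0$.
\end{itemize}
The relations \eqref{m1}--\eqref{m3} hold on $U$. A \emph{partial shift} is a coordinate projection followed by a map $e_j\mapsto e_{j+d}$. Each of our operators, and also its transpose, is a sum of two partial shifts with even $d$.

Let $C$ be a cyclic $q$-group of order greater than $N$. The $q$-group $Q_q=\langle\zeta_q\rangle\wr(C\wr\Z/q\Z)$ acts monomially on the space $W_q$ with basis $C\times\Z/q\Z$. Identify $e_j$ with $(j,0)$ for $0\le j\le N$. Every coordinate projection has the form $(x-1)/(\zeta_q-1)$, with $x\in Q_q$ diagonal and $x^q=1$. If $\rho$ generates the top group $\Z/q\Z$, then
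\[
y=(d,-d,0,\dots,0)\rho\qquad\text{and}\qquad z=\rho^{-1}
\]
have order $q$, and $yz$ shifts $C\times\{0\}$ by $d$.

We can therefore assign to the letters of $X_q$ elements of $Q_q$ of order dividing $q$, so that on $U$ the element $T^{(3)}$ acts as $T$ and $T^{(5)}$ acts as its transpose. We also let $g_q$ and $h_q$ shift by $1$ and by $N$. In the $\F[Q_3\times Q_5]$-module $W_3\otimes W_5$, take
\[
v=\sum_{j=0}^{N-1}(-1)^je_j\otimes e_j .
\]
Condition \eqref{n1} holds because the shifts are even. Condition \eqref{n2} holds because $v\in U\otimes W_5$. Both sides of \eqref{n3} equal $e_0\otimes e_0-e_N\otimes e_N$.
\end{proof}

\begin{proposition}\label{fitting}
For every $\ell\ge1$, the existence of a $\Gnil^\ell$-model is undecidable.
\end{proposition}

\begin{proof}
Write $G_{(j)}$ for the $j$th term of the lower Fitting series, with $G_{(0)}=G$. Let $X$ and $\cR$ be as in Proposition \ref{nilmodel}, and let $D$ be a $\{2,7\}$-group of Fitting length $\ell-1$. For $x\in X_q$, let $G_x=\langle x\rangle\wr D$, where $\langle x\rangle$ is cyclic of order $q$ and $x$ is placed in coordinate $1$.

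If $\ell=1$, put $x^*=x$. Otherwise fix $1\ne d\in D_{(\ell-2)}$ and put $x^*=[d,x]$. If $B$ is the base group, then $[B,d]\le(G_x)_{(\ell-2)}$, and $[[B,d],d]=[B,d]$ by coprime action. So in all cases $x^*$ is an element of order $q$ in $(G_x)_{(\ell-1)}$. It lies in the base group and has coordinate $1$ equal to $x$.

Take a new alphabet with a letter $\underline g$ for each element $g$ of each $G_x$. Let $w\mapsto w^*$ be the substitution $x\mapsto\underline{x^*}$, and let $\cP$ be the set of prefixes of the words occurring in $\cR$. Let $\cR'$ consist of $\cR^*$ and all the elements
\[
w^*(\underline g\,\underline h-\underline{gh})\qquad(w\in\cP,\ x\in X,\ g,h\in G_x).
\]

If the machine halts, take the model $(Q,W,v)$ of Proposition \ref{nilmodel}(1). Each $G_x$ maps homomorphically to $Q\wr D\in\Gnil^\ell$. The module $W^D$, with $v$ placed in coordinate $1$, is a model of $\cR'$.

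Conversely, let $(Q,W,v)$ be a $\Gnil^\ell$-model of $\cR'$. For each $x$, the span $W_x$ of the vectors $vw^*\underline g$, with $w\in\cP$ and $g\in G_x$, contains all the $vw^*$. The letters of $G_x$ act on $W_x$ through a representation of $G_x$. Epimorphisms preserve the terms of the lower Fitting series, so some $\xi_x\in Q_{(\ell-1)}$ acts on $W_x$ as $x^*$ does. For $x\in X_q$ we may replace $\xi_x$ by its $q$-part.

By induction on length, $vw(\xi)=vw^*$ for all $w\in\cP$. So the $\xi_x$ give a model of $\cR$ in the nilpotent group $Q_{(\ell-1)}$. By Proposition \ref{nilmodel}(2), the machine halts.
\end{proof}

\subsection{Derived length}

Here we use the theorem of Gurevich and Koryakov \cite{GK}: it is undecidable whether a finite set of Wang tiles admits a doubly periodic tiling of the plane.

\begin{proposition}\label{derived}
For every $\ell\ge2$, the existence of an $\Ab^\ell$-model is undecidable.
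\end{proposition}

\begin{proof}
First let $\ell=2$. Take letters $a,b,c$ and a letter $c_t$ for each tile $t$. Put $z_t=[c_t,c]$ and $f_t=(1-z_t)/2$. Let $\cR$ contain $z_t^2-1$, the products $f_sf_t$ for $s\ne t$, and $1-\sum_tf_t$. For each colour $\gamma$, let it also contain
\[
\Bigl(\sum_{\mathrm{right}(t)=\gamma}f_t\Bigr)a-\sum_{\mathrm{left}(t)=\gamma}f_t
\qquad\text{and}\qquad
\Bigl(\sum_{\mathrm{top}(t)=\gamma}f_t\Bigr)b-\sum_{\mathrm{bottom}(t)=\gamma}f_t .
\]

Given a tiling of $(\Z/n\Z)^2$, put $\Omega=(\Z/n\Z)^2\times\Z/2\Z$. The metabelian group $\{\pm1\}\wr\Omega$ acts on $\F\Omega$. Let $a,b,c$ be the three unit translations. Let $c_t$ change the sign at the points $(i,j,0)$ such that $(i,j)$ carries the tile $t$. The sum of all basis vectors is annihilated by $\cR$.

Conversely, take a metabelian model $(Q,W,v)$. Extend scalars to $\overline\F$, and replace $W$ by a simple quotient of the submodule generated by $v$. By Clifford's theorem, $W=\bigoplus_\chi W_\chi$, where $\chi$ ranges over characters of the abelian normal subgroup $Q'$. The group $Q/Q'$ permutes these characters.

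Let $\Sigma$ be the set of characters at which $v$ has a nonzero component. For each $\chi\in\Sigma$, the first three kinds of relations show that $\chi(f_t)=1$ for exactly one tile $t=t_\chi$, and that $\chi(f_t)=0$ for the others. The relation involving $a$ shows that $a$ maps
\[
\{\chi\in\Sigma:\mathrm{right}(t_\chi)=\gamma\}\quad\text{onto}\quad\{\chi\in\Sigma:\mathrm{left}(t_\chi)=\gamma\},
\]
and similarly for $b$. So $a$ and $b$ are commuting permutations of the finite nonempty set $\Sigma$. For any $\chi\in\Sigma$, the map $(i,j)\mapsto t_{\chi a^ib^j}$ is a doubly periodic tiling.

For $\ell>2$, take a finite group $D$ of derived length $\ell-2$, and elements $d_j\in D^{(j)}\setminus D^{(j+1)}$ for $0\le j<\ell-2$. Add the elements of $D$ to the alphabet. Represent $d_j$ by a word $\delta_j$ in the $j$th derived subgroup of the free group on $D$. For each old letter $x$, put $x_0=x$ and $x_{j+1}=[\delta_j,x_j]$, and substitute $x_{\ell-2}$ for $x$ in $\cR$.

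In a group of $\Ab^\ell$, the values of the words $x_{\ell-2}$ generate a metabelian subgroup. So an $\Ab^\ell$-model of the new system gives a metabelian model of the old one.

Conversely, given a metabelian model $(Q,W,v)$, place each $x$ in coordinate $1$ of $Q\wr D\in\Ab^\ell$. The element $x_j$ lies in the base group and is supported on products $d_{i_1}\cdots d_{i_r}$ with $i_1<\dots<i_r<j$. Only the empty product lies in $D^{(j)}$. By induction, coordinate $1$ of every $x_j$ is $x$. Thus $W^D$, with $v$ in coordinate $1$, is a model of the new system.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
By Propositions \ref{gadget}, \ref{fitting} and \ref{derived}, denseness of $\langle L\rangle$ is undecidable for rational submonoids $L$. A letter $c$ lies in the closure of $\langle L\rangle$ if and only if the graph system $xy=z$, with $L_x=\{c\}$, $L_y=L$ and $L_z=\{c^2\}$, is solvable modulo $\pv H$. So solvability of graph systems is undecidable, and $\pv H$ is not tame.
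\end{proof}

Let $\pv{Sl}$ be the pseudovariety of finite semilattices.

\begin{corollary}
For $\pv H$ as in Theorem \ref{negative}, the pseudovariety $\pv{Sl}*\pv H$ is undecidable. In particular, $\pv{Sl}*\Gnil*\Gnil$ is undecidable, although its three factors are tame.
\end{corollary}

\begin{proof}
An automaton embeds in a permutation automaton with transition group in $\pv H$ if and only if its transition inverse monoid lies in $\pv{Sl}*\pv H$; see \cite{MSW}, where this is phrased with the Mal'cev product, which gives the same pseudovariety. Every letter labels an edge in the automaton of the subgroup $\langle L\rangle$ of Proposition \ref{gadget}. So $\langle L\rangle$ fails to be dense if and only if some quotient of that automaton with more than one vertex embeds in this way. There are only finitely many quotients to test.
\end{proof}

The decidability of semidirect products of tame pseudovarieties was asserted in \cite{AS}, by an argument that depends on a basis theorem whose proof was later found to have a gap; see \cite{RS}. The corollary shows that the assertion needs further hypotheses.

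\section{The signatures for $\Gnil$}

\begin{proof}[Proof of Theorem \ref{signature}]
The exponent sums of every $\sigma$-term lie in $\mathcal O_\sigma$. We work in the free pronilpotent group $\Phi$ on $a,b$, which is the product of the free pro-$p$ groups.

(1) For distinct primes $q$ and $r$, consider the equation $xy=z$ with
\[
L_x=(a^q)^+,\qquad L_y=b(b^r)^*,\qquad L_z=(ab)^+ .
\]
Abelianizing, we see that a solution has the form $a^\lambda b^\lambda=(ab)^\lambda$, with $\lambda\equiv0\pmod q$ and $\lambda\equiv1\pmod r$. Modulo the third term of the lower central series, this equation forces $\lambda^2=\lambda$. Conversely, every idempotent $\lambda\in\Zh$ satisfying the two congruences gives a solution.

So $\mathcal O_\sigma$ contains idempotents separating any two primes, and hence infinitely many idempotents. A finitely generated commutative ring has only finitely many. Therefore $\sigma$ is infinite.

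(2) Let $N$ be the closed normal subgroup generated by $b$, so that $N=\overline{\langle b\rangle}\,\Phi'$. The elements of $\Phi'$ are exactly the products $[s,a][t,b]$. Using auxiliary variables, we can therefore require that $y,z\in N$. We can also require that $x=a^\lambda$ and $x'=b^\lambda$ with the same $\lambda$, by asking that $xx'$ be congruent to a power of $ab$ modulo $\Phi'$. Add the equation
\begin{equation}\label{exp}
b^x=x'\,y^ay^{-6}\,[z,b].
\end{equation}
Mapping $\Phi$ to the group $\Z_5\rtimes\Z_5$ in which $b^a=b^6$, we see that the $5$-adic component of $\lambda$ satisfies $6^\lambda=\lambda$. This equation has a unique solution in $\Z_5$, since $\lambda\mapsto6^\lambda$ is a contraction.

Take any $\lambda\in\Zh$ with this $5$-adic component. We solve \eqref{exp} in each pro-$p$ factor by successive approximation along the lower central series $\gamma_j(N)$. The factors of this series are modules over $\Z_p[[T]]$, where $1+T$ acts as conjugation by $a$.

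The first factor is free on $b$. In it, $b^{-\lambda}b^x$ has class $(1+T)^\lambda-\lambda$, which is divisible by $T-5$: for $p=5$ it vanishes at $T=5$, and for $p\neq5$ the element $T-5$ is a unit. For $j\ge2$, the classes
\[
y(T-5)+[z,b]\qquad(y\in\gamma_j(N),\ z\in\gamma_{j-1}(N))
\]
form a closed submodule of $\gamma_j(N)/\gamma_{j+1}(N)$. The classes $[z,b]$ generate that module topologically, so this submodule is the whole factor. Thus at each step the error can be removed by modifying $y$ and $z$, and the system is solvable.

Complete $\sigma$-reducibility now puts the solution of $6^\lambda=\lambda$ into the image of $\mathcal O_\sigma$ in $\Z_5$. If $\lambda=r/s$ were rational, in lowest terms with $s>0$, then $\lambda^s=6^r$. Comparing $2$-adic valuations would give $s=1$, and $r=6^r$ is impossible. Finally, Mahler's $p$-adic Gelfond--Schneider theorem \cite{Mah} says that $6^\lambda$ is transcendental whenever $\lambda\in\Z_5$ is algebraic and irrational. Hence $\lambda$ is transcendental.
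\end{proof}

Part (2) applies to the signature of \cite{Ali}, whose operations are group words modulo $\pv G_5$. More generally, it applies to every signature built from $\kappa$ by composition and by taking components of $\omega$-powers of implicit operators, as in \cite{Alm}. Indeed, for a square matrix $M$ over $\Z_5$, the limit of $M^{n!}$ is the projection onto the generalized eigenspaces of the unit eigenvalues. Its entries are algebraic whenever those of $M$ are.

\begin{thebibliography}{99}

\bibitem{Ali} K.~Alibabaei, \emph{The pseudovariety of all nilpotent groups is tame}, arXiv:1712.09547.

\bibitem{Alm} J.~Almeida, \emph{Dynamics of implicit operations and tameness of pseudovarieties of groups}, Trans. Amer. Math. Soc. \textbf{354} (2002), 387--411.

\bibitem{survey} J.~Almeida, \emph{Pseudovarieties of semigroups}, arXiv:2503.22546.

\bibitem{ASS} J.~Almeida, M.~H. Shahzamanian, and B.~Steinberg, \emph{The pro-nilpotent group topology on a free group}, arXiv:1511.01947.

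\bibitem{AS} J.~Almeida and B.~Steinberg, \emph{On the decidability of iterated semidirect products with applications to complexity}, Proc. London Math. Soc. (3) \textbf{80} (2000), 50--74.

\bibitem{Ash} C.~J. Ash, \emph{Inevitable graphs: a proof of the type II conjecture and some related decision procedures}, Internat. J. Algebra Comput. \textbf{1} (1991), 127--146.

\bibitem{AuS03} K.~Auinger and B.~Steinberg, \emph{On the extension problem for partial permutations}, Proc. Amer. Math. Soc. \textbf{131} (2003), 2693--2703.

\bibitem{AuS04} K.~Auinger and B.~Steinberg, \emph{The geometry of profinite graphs with applications to free groups and finite monoids}, Trans. Amer. Math. Soc. \textbf{356} (2004), 805--851.

\bibitem{AuS06} K.~Auinger and B.~Steinberg, \emph{Varieties of finite supersolvable groups with the M.~Hall property}, Math. Ann. \textbf{335} (2006), 853--877.

\bibitem{Bau} G.~Baumslag, \emph{Some aspects of groups with unique roots}, Acta Math. \textbf{104} (1960), 217--303.

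\bibitem{Ber} C.~Berge, \emph{Hypergraphs}, North-Holland, Amsterdam, 1989.

\bibitem{CW} L.~Chen and J.~Wu, \emph{Supersolvable closures of finitely generated subgroups of the free group}, arXiv:2209.08720.

\bibitem{CM} R.~Cleve and R.~Mittal, \emph{Characterization of binary constraint system games}, Automata, Languages, and Programming (ICALP 2014), Springer, 2014, 320--331.

\bibitem{GK} Yu.~Sh. Gurevich and I.~O. Koryakov, \emph{Remarks on Berger's paper on the domino problem}, Siberian Math. J. \textbf{13} (1972), 319--321.

\bibitem{JZ} A.~Jaikin-Zapirain, \emph{Free $\mathbb Q$-groups are residually torsion-free nilpotent}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{57} (2024); arXiv:2212.00402.

\bibitem{Lyn} R.~C. Lyndon, \emph{Groups with parametric exponents}, Trans. Amer. Math. Soc. \textbf{96} (1960), 518--533.

\bibitem{Mah} K.~Mahler, \emph{\"Uber transzendente $P$-adische Zahlen}, Compositio Math. \textbf{2} (1935), 259--275.

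\bibitem{MSW} S.~Margolis, M.~Sapir, and P.~Weil, \emph{Closed subgroups in pro-$\mathbf V$ topologies and the extension problem for inverse automata}, Internat. J. Algebra Comput. \textbf{11} (2001), 405--445.

\bibitem{MSTk} C.~Marion, P.~V. Silva, and G.~Tracey, \emph{The pro-$k$-solvable topology on a free group}, arXiv:2304.10235.

\bibitem{MSTsu} C.~Marion, P.~V. Silva, and G.~Tracey, \emph{The pro-supersolvable topology on a free group: deciding denseness}, arXiv:2304.10501.

\bibitem{Min} M.~Minsky, \emph{Computation: finite and infinite machines}, Prentice-Hall, Englewood Cliffs, NJ, 1967.

\bibitem{RS} J.~Rhodes and B.~Steinberg, \emph{The $q$-theory of finite semigroups}, Springer, New York, 2009.

\bibitem{Ste} B.~Steinberg, \emph{Inevitable graphs and profinite topologies: some solutions to algorithmic problems in monoid and automata theory, stemming from group theory}, Internat. J. Algebra Comput. \textbf{11} (2001), 25--71.

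\bibitem{Umi} U.~U. Umirbaev, \emph{Occurrence problem for free solvable groups}, Algebra and Logic \textbf{34} (1995), 112--124.

\bibitem{Wu} J.~Wu, \emph{Pro-$\mathbf H_p$ density in the free group of rank two: a Frobenian criterion on the mod-$p$ torus}, arXiv:2609.28941.

\end{thebibliography}

\end{document}
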